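\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{historicalremark}{Historical remark}

\newcommand{\Nn}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\dn}{{\downarrow}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\lex}{{\operatorname{lex}}}
\DeclareMathOperator{\ot}{o}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}

\title{Type and Height for Monomial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

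\begin{document}

\begin{abstract}
We give a short proof that the monomial ideals of a polynomial ring form a
Noetherian ordered set under reverse inclusion, and we determine its maximal
order type along the way. This contains the bounds of Aschenbrenner and Pong
and simplifies the exact computation of Altman and Weiermann. We then show
that the universal property of the Hilbert-Samuel polynomial asserted by
Aschenbrenner and Pong is false in two or more variables, over every field,
and we prove it for maps which depend only on the Hilbert function.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A monomial ideal of $R=K[X_1,\dots,X_m]$, where $K$ is a field, is determined
by the exponents of the monomials that it omits. Questions about inclusions
between such ideals are therefore questions about initial segments of
$\Nn^m$. The basic finiteness result is due to Maclagan \cite{Maclagan}:
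\begin{quote}
{\it In any infinite list of monomial ideals of $R$, some ideal contains a
later one.}
\end{quote}
A sequence $x_0,x_1,\dots$ in an ordered set is {\em bad}\/ if
$x_i\not\leq x_j$ whenever $i<j$, and an ordered set without infinite bad
sequences is {\em Noetherian.}\/ Thus the set $\cM_m$ of monomial ideals of
$R$, under reverse inclusion, is Noetherian.

Aschenbrenner and Pong \cite{AP} reproved this and went on to state two main
results on the ordinal invariants of $\cM_m$. One bounds its {\em type}\/
$\ot(\cM_m)$, the largest order type of a total ordering extending the given
one. The other, displayed as the theorem of their introduction, concerns
heights and the Hilbert-Samuel polynomial. We treat both. The first has a
short proof, in sharp form. The second cannot be proved as stated, because it
is false; we give counterexamples and prove a corrected version.

The bounds in \cite{AP} are
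$\omega^{\omega^{m-1}}+1\leq\ot(\cM_m)\leq\omega^{\omega^{m+1}}$, the upper one
being refined there to $\omega^{(\omega+1)^{\otimes m}}$, where $\otimes$ is
the natural product. The exact value was found by Altman and Weiermann
\cite{AW}. Put
$$\beta_m:=\omega^{m-1}\binom{m}{m}+\omega^{m-2}\binom{m}{m-1}+\cdots+
\omega^0\binom{m}{1}.$$

\begin{theoremA}
The ordered set $\cM_m$ is Noetherian, and $\ot(\cM_m)=\omega^{\beta_m}+1$.
\end{theoremA}

\noindent
Since $\omega^{m-1}\leq\beta_m<\omega^m$, this implies all the bounds just
quoted. The proof in \cite{AW} first computes the type of the set of finite
initial segments of $\Nn^m$. It then passes to $\cM_m$ by the product formula
of de Jongh and Parikh \cite{dJP} for the upper bound, and by an induction over
compatible systems of projections (``partial specifications'') for the lower
bound. Our proof, in Sections~\ref{BoxSection} and~\ref{TypeSection}, needs
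none of these three steps and no theory of maximal order types. One induction
gives the upper bound together with Maclagan's theorem, and a greedy rule,
applied to the Cantor normal form of an ordinal, gives the lower bound.

To describe the second result, let $\cI_m$ be the set of homogeneous ideals of
$R$, again under reverse inclusion. For $I\in\cI_m$ let
$h_I(s)=\dim_K(R/I)_{\leq s}$, and let $p_I$ be the polynomial which agrees
with $h_I$ for large $s$. These polynomials form a set $\cS_m$, totally ordered
by comparing values at large arguments, and $p\colon\cI_m\to\cS_m$ is strictly
increasing. The theorem in the introduction of \cite{AP} is the following
assertion.
\begin{quote}
(U) {\it If $\varphi$ is a strictly increasing map of $\cI_m$ onto a totally
ordered set $S$, then $\psi\circ p\leq\varphi$ for some strictly increasing
$\psi\colon\cS_m\to S$.}
\end{quote}

\begin{theoremB}
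Assertion \textup{(U)} holds for $m=1$. It fails for every $m\geq2$ and every
field $K$.
\end{theoremB}

\noindent
For $m=3$ the ideal of the three coordinate axes already yields a
counterexample. We know of no earlier mention of this. The assertion becomes
true if $\varphi$ sees only the Hilbert function, and surjectivity is then not
needed:

\begin{theoremC}
Let $\varphi\colon\cI_m\to S$ be strictly increasing, with $S$ totally ordered.
Suppose that one of the following holds for all $I,J\in\cI_m$:
\begin{enumerate}
\item if $h_I(s)\leq h_J(s)$ for all $s$, then $\varphi(I)\leq\varphi(J)$;
\item if $h_I=h_J$, then $\varphi(I)=\varphi(J)$.
\end{enumerate}
Then $\psi\circ p\leq\varphi$ for some strictly increasing
$\psi\colon\cS_m\to S$.
\end{theoremC}

\noindent
Theorems B and C are proved in Section~\ref{HilbertSection}. Condition (2) is
weaker than (1). We list (1) separately because in that case $\psi$ is explicit
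and the proof is a direct count, whereas for (2) we quote Macaulay's theorem on
lexicographic ideals. Macaulay's theorem is used nowhere else, and no result of
\cite{AP} or \cite{AW} is used at all.

\subsection*{Notations and conventions.}
Throughout, $m\geq1$ and $\Nn=\{0,1,2,\dots\}$. Tuples are compared
coordinatewise by $\leq$. We write $e_i$ for the $i$-th unit vector and
$\abs{\nu}=\nu_1+\cdots+\nu_m$. In the lexicographic ordering $\leq_\lex$ of
$\Nn^m$, the tuple $\nu$ has position
$\omega^{m-1}\nu_1+\cdots+\omega\nu_{m-1}+\nu_m$. The ordinal $\omega\gamma$ is
the sum of $\gamma$ copies of $\omega$. An {\em initial segment}\/ is a
downward closed subset. Sending $I$ to $\{\nu:X^\nu\notin I\}$ identifies
$\cM_m$ with the set of initial segments of $\Nn^m$ under inclusion. The ideals
$(0)$ and $R$ belong to both $\cM_m$ and $\cI_m$. Numbered statements of
\cite{AP} refer to its arXiv version.

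\section{Boxes and Total Orderings}\label{BoxSection}

\noindent
This section collects three standard facts. The first describes initial
segments of $\Nn^m$ by finitely many points with possibly infinite coordinates.
The other two concern total orderings.

\subsection*{Boxes.}
Let
$$A:=\bigl(\Nn\cup\{\infty\}\bigr)^m\setminus\bigl\{(\infty,\dots,\infty)\bigr\}.$$
The {\em box}\/ of $a\in A$ is $[a]:=\{\nu\in\Nn^m:\nu\leq a\}$. For
$F\subseteq A$ let $\dn F$ be the initial segment of $A$ generated by $F$, and
write $\dn a$ for $\dn\{a\}$. Let $\cD$ be the set of all $\dn F$ with $F$
finite (possibly empty), ordered by inclusion.

\begin{lemma}\label{Box-Lemma}
The initial segments $V\neq\Nn^m$ of $\Nn^m$ are exactly the finite unions of
boxes, and $W\mapsto W\cap\Nn^m$ is an isomorphism of $\cD$ onto the set of
these $V$. Hence $\cM_m$ is isomorphic to $\cD$ with a largest element
adjoined.
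\end{lemma}
\begin{proof}
By Dickson's Lemma, $\Nn^m\setminus V$ has finitely many minimal elements
$\mu$, and $V=\bigcap_\mu\bigcup_i\{\nu:\nu_i<\mu_i\}$. Each set
$\{\nu:\nu_i<\mu_i\}$ is a box or empty, and an intersection of two boxes is a
box. So $V$ is a finite union of boxes, by distributivity.

Let $F\subseteq A$ be finite, and let $n\in\Nn$ exceed all finite coordinates
of its elements. Then $(n,\dots,n)\notin\dn F$, so $\dn F\cap\Nn^m\neq\Nn^m$.
Given $a\in A$, replace each $\infty$ in $a$ by $n$ to get $\nu\in[a]$. If
$\nu\leq b\in F$, then $a\leq b$. Thus $[a]\subseteq\dn F$ if and only if
$a\in\dn F$, which gives the isomorphism.
\end{proof}

\noindent
For non-empty $\sigma\subseteq\{1,\dots,m\}$, the {\em stratum}\/ $A_\sigma$
consists of those $a\in A$ with $\{i:a_i<\infty\}=\sigma$. It is a copy of
$\Nn^{\abs{\sigma}}$, and the strata partition $A$.

\subsection*{Total orderings.}
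A union of finitely many well-ordered subsets of a totally ordered set is
well-ordered, and its order type is at most the natural sum of theirs (Carruth
\cite{Carruth}). We need only this consequence:

\begin{lemma}\label{Union-Lemma}
If a totally ordered set is covered by finitely many well-ordered subsets of
order type $<\omega^\gamma$, then it is well-ordered of order type
$<\omega^\gamma$. \qed
\end{lemma}

\begin{lemma}\label{Extension-Lemma}
Let $(x_t)_{t\in\Gamma}$ be a family in an ordered set $S$, indexed by a
totally ordered set $\Gamma$, with $x_u\not\leq x_t$ whenever $t<u$. Then the
ordering of $S$ has a total extension for which $t\mapsto x_t$ is strictly
increasing.
\end{lemma}
\begin{proof}
For $x\in S$ put
$r(x)=\{t\in\Gamma:x\not\leq x_{t'}\text{ for all }t'\leq t\}$. This is an
initial segment of $\Gamma$ which increases with $x$, and
$r(x_u)=\{t:t<u\}$. Compare elements of $S$ first by $r$, and break ties by any
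total extension of the ordering of $S$.
\end{proof}

\section{The Type of the Set of Monomial Ideals}\label{TypeSection}

\noindent
Here we prove Theorem~A. We show that every total extension of the ordering of
$\cD$ is a well-ordering of order type at most $\omega^{\beta_m}$, and then we
write down a transfinite sequence in $\cD$ which attains this bound.

\subsection*{The upper bound.}
Fix a total ordering $\trianglelefteq$ of $\cD$ extending inclusion. A
{\em cell of dimension $d$}\/ is a subset $C_1\times\cdots\times C_m$ of $A$ in
which $d$ factors are rays $\{n,n+1,\dots\}\subseteq\Nn$ and the other factors
are singletons. If $\cC$ is a finite set of cells of positive dimension, $n_d$
of which have dimension $d$, put
$$w(\cC):=\omega^{m-1}n_m+\cdots+\omega n_2+n_1.$$
For $W\in\cD$ let $\cD(W,\cC)$ be the set of all $W\cup\dn F$ with $F$ a finite
subset of $\bigcup\cC$.

\begin{prop}\label{Upper}
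The set $\cD(W,\cC)$ is well-ordered by $\trianglelefteq$, of order type at
most $\omega^{w(\cC)}$.
\end{prop}
\begin{proof}
We use induction on $\gamma=w(\cC)$, for all $W$ at once. Let $V=W\cup\dn F$,
with $F\subseteq\bigcup\cC$ finite, and let $P$ be the set of strict
$\trianglelefteq$-predecessors of $V$ in $\cD(W,\cC)$. It is enough to show
that $P$ is well-ordered of order type $<\omega^\gamma$. No member of $P$
contains $V$, so each of them omits some $b\in F$.

Fix $b\in F$ and a cell $C\in\cC$ containing $b$, of dimension $d$. If $a\in C$
and $a\not\geq b$, then $a_i<b_i$ for one of the $d$ indices $i$ at which $C$
has a ray. Hence these $a$ are covered by finitely many cells of dimension
$d-1$. If $d>1$, let $\cC_b$ arise from $\cC$ by replacing $C$ with these
cells, and put $E_b=\emptyset$. If $d=1$, these cells are points; let $E_b$ be
the set of them, and put $\cC_b=\cC\setminus\{C\}$. In both cases $E_b$ is
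finite and $w(\cC_b)<\gamma$.

Suppose that $W\cup\dn G$ omits $b$, where $G\subseteq\bigcup\cC$ is finite.
Then no element of $G$ is $\geq b$, so $G\subseteq E_b\cup\bigcup\cC_b$. It
follows that
$$P\subseteq\bigcup_{b\in F}\ \bigcup_{E\subseteq E_b}\cD(W\cup\dn E,\cC_b).$$
By inductive hypothesis, each of the finitely many sets on the right is
well-ordered of order type at most $\omega^{w(\cC_b)}<\omega^\gamma$. Now apply
Lemma~\ref{Union-Lemma}.
\end{proof}

\noindent
If $\cC$ is the set of strata, then $w(\cC)=\beta_m$ and
$\cD(\emptyset,\cC)=\cD$. By Lemma~\ref{Box-Lemma}, every total extension of
the ordering of $\cM_m$ is therefore a well-ordering of order type at most
$\omega^{\beta_m}+1$. In particular $\cM_m$ is Noetherian: an infinite bad
sequence would be strictly decreasing in some total extension, by
Lemma~\ref{Extension-Lemma} with $\Gamma=(\Nn,\geq)$.

\subsection*{The lower bound.}
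List the strata $A_\sigma$ so that larger $\abs{\sigma}$ come first, and order
each stratum lexicographically. This defines a well-ordering $\prec$ of $A$. It
extends the product ordering, because $a\leq c$ forces $a$ to be finite in
every coordinate in which $c$ is finite.

Let $W=\dn F\in\cD$, with $F$ finite, and let $n$ exceed all finite coordinates
of elements of $F$. No point with all coordinates $\geq n$ lies in $W$. So
$A_\sigma\setminus W$ contains a translate of $A_\sigma$, and hence
\begin{equation}\label{Stratum}
(A_\sigma\setminus W,\prec)\text{ has order type }\omega^{\abs{\sigma}},
\quad\text{for every $W\in\cD$.}
\end{equation}
Summing over the strata, $(A\setminus W,\prec)$ has order type $\omega\beta_m$.
For $\gamma<\beta_m$ we can thus define
$$b(W,\gamma):=\text{the element of $A\setminus W$ in position $\omega\gamma$.}$$
The key observation is that adding an earlier point to $W$ does not move this
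element.

\begin{lemma}\label{Stable-Lemma}
If $c\prec b(W,\gamma)$, then $b(W\cup\dn c,\gamma)=b(W,\gamma)$.
\end{lemma}
\begin{proof}
Let $b=b(W,\gamma)\in A_\sigma$. We have $b\notin\dn c$, since $c\prec b$. By
\eqref{Stratum}, the strata before $A_\sigma$ contribute the same ordinal to
the position of $b$ in $A\setminus W$ and in $A\setminus(W\cup\dn c)$. The
predecessors of $b$ in $A_\sigma\setminus W$ form a final part of a set of
order type $\omega\gamma$, so their order type is zero or a limit ordinal.
Deleting finitely many of them does not change it. Finally,
$A_\sigma\cap\dn c$ is finite if $c\in A_\sigma$, and is empty if $c$ lies in
an earlier stratum.
\end{proof}

\noindent
Write an ordinal $\xi<\omega^{\beta_m}$ as
$\xi=\omega^{\gamma_1}+\cdots+\omega^{\gamma_r}$ with $r\geq0$ and
$\beta_m>\gamma_1\geq\cdots\geq\gamma_r$. Define
$$W_0:=\emptyset,\qquad W_j:=W_{j-1}\cup\dn b(W_{j-1},\gamma_j)\quad
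(1\leq j\leq r),\qquad W(\xi):=W_r.$$

\begin{prop}\label{Lower}
If $\xi<\eta<\omega^{\beta_m}$, then $W(\eta)\not\subseteq W(\xi)$.
\end{prop}
\begin{proof}
Keep the notation above for $\xi$. Since $\xi<\eta$, there is $k$ with
$0\leq k\leq r$ such that the expansion of $\eta$ begins with
$\omega^{\gamma_1}+\cdots+\omega^{\gamma_k}+\omega^\gamma$, where
$\gamma>\gamma_j$ for $k<j\leq r$. Then $b:=b(W_k,\gamma)$ lies in $W(\eta)$.
If $k<j\leq r$ and $b=b(W_{j-1},\gamma)$, then $b(W_{j-1},\gamma_j)\prec b$, so
$b=b(W_j,\gamma)$ by Lemma~\ref{Stable-Lemma}. By induction
$b=b(W_r,\gamma)$, and so $b\notin W_r=W(\xi)$.
\end{proof}

\noindent
By Lemma~\ref{Extension-Lemma}, some total extension of the ordering of $\cD$
has order type at least $\omega^{\beta_m}$. Adjoining the largest element
completes the proof of Theorem~A. \qed

\begin{historicalremark}
Sorting boxes by their finite coordinates, and translating a stratum to avoid a
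given initial segment, are ideas used in \cite{AW}. The passage to an omitted
generator $b\in F$ in Proposition~\ref{Upper} comes from the bound of Abriola
et al.\ \cite{Abriola} for finitary powersets, on which \cite{AW} relies. For
$m=2$, an explicit family indexed by Cantor normal forms appears in the proof
of \cite[Proposition~4.1]{AW}. Lemma~\ref{Stable-Lemma} is what allows a single
rule to work for all $m$ and all strata.
\end{historicalremark}

\section{The Ordered Set of Hilbert-Samuel Polynomials}\label{HilbertSection}

\noindent
We first exhibit a chain in $\cM_m$ which $p$ maps isomorphically onto $\cS_m$.
This gives case (1) of Theorem~C. We then construct the counterexamples of
Theorem~B, and finish with case (2) of Theorem~C.

\subsection*{Counting functions.}
For an initial segment $V$ of some $\Nn^n$ and an integer $s$, let $h_V(s)$ be
the number of $\nu\in V$ with $\abs{\nu}\leq s$. For large $s$ this is given by
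a polynomial $p_V\in\mathbb Q[T]$. If $V\neq\emptyset$, then $p_V$ has leading
term $cT^d/d!$ with $c$ a positive integer. Passing to leading monomials shows
that every $h_I$ with $I\in\cI_m$ equals $h_V$ for some initial segment $V$ of
$\Nn^m$. (See \cite{Eisenbud}, Chapters~1 and~15, for these facts.) We put
$B_d(s)=\binom{s+d}{d}$ for $s\geq0$ and $B_d(s)=0$ for $s<0$; this is the
counting function of $\Nn^d$.

\subsection*{A chain of monomial ideals.}
For $\alpha\leq\omega^m$ let $\Lambda_\alpha$ be the initial segment of
$(\Nn^m,\leq_\lex)$ of order type $\alpha$. It is also an initial segment for
$\leq$. Let $L_\alpha$ be the corresponding monomial ideal, and put
$p_\alpha:=p_{L_\alpha}$. The maps $\alpha\mapsto L_\alpha$ and
$\alpha\mapsto p_\alpha$ are strictly increasing.

Write $\alpha=\omega^{d_1}+\cdots+\omega^{d_r}$ with $d_1\geq\cdots\geq d_r$,
and cut $\Lambda_\alpha$ into consecutive blocks of these order types. The
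$i$-th block is the translate of $\{0\}^{m-d_i}\times\Nn^{d_i}$ by
$e_{m-d_1}+\cdots+e_{m-d_{i-1}}$, a vector of degree $i-1$. Hence
\begin{equation}\label{Lex-Count}
h_{L_\alpha}(s)=B_{d_1}(s)+B_{d_2}(s-1)+\cdots+B_{d_r}(s-r+1).
\end{equation}
The next lemma splits off the first term of such a sum from an arbitrary $h_V$.
Its proof is short because we allow the number of coordinates to grow.

\begin{lemma}\label{Peel-Lemma}
Let $V\neq\emptyset$ be an initial segment of $\Nn^n$, and $d=\deg p_V$. There
is an initial segment $W$ of some $\Nn^{n'}$ such that
$$h_V(s)\geq B_d(s)+h_W(s-1)\quad\text{for all $s$,}$$
with equality for $s\geq2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Box-Lemma}, $V$ is $\Nn^n$ or a finite union of boxes. The
counting function of a box with $k$ infinite sides grows like $s^k$. So after
permuting coordinates, $V$ contains $Z=\{0\}^{n-d}\times\Nn^d$. Sorting the
points of $V\setminus Z$ by their first non-zero coordinate, we see that
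$V\setminus Z$ is the disjoint union of the sets $e_i+V_i$ for
$1\leq i\leq n-d$, where
$$V_i:=\{\nu\in\Nn^n:\nu_1=\cdots=\nu_{i-1}=0,\ \nu+e_i\in V\}.$$
Each $V_i$ is an initial segment, and $h_V(s)=B_d(s)+\sum_ih_{V_i}(s-1)$.

Let $k$ be the number of non-empty $V_i$. If $k=0$, take $W=\emptyset$.
Otherwise place copies of these $V_i$ on pairwise disjoint sets of coordinates,
so that they share only the origin. Let $W$ be their union, together with the
unit vectors of $k-1$ further coordinates. Then $W$ is an initial segment,
$h_W(0)=1\leq\sum_ih_{V_i}(0)$, and $h_W(s)=\sum_ih_{V_i}(s)$ for $s\geq1$.
\end{proof}

\begin{prop}\label{Section-Prop}
For each $I\in\cI_m$ there is a unique $\alpha\leq\omega^m$ with
$p_I=p_\alpha$, and $h_{L_\alpha}(s)\leq h_I(s)$ for all $s$. In particular,
$\alpha\mapsto p_\alpha$ is an isomorphism $\omega^m+1\to\cS_m$.
\end{prop}
\begin{proof}
We claim that for every non-empty initial segment $V$ of any $\Nn^n$ there are
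$\deg p_V=d_1\geq\cdots\geq d_r\geq0$ such that
$h_V(s)\geq\sum_iB_{d_i}(s-i+1)$ for all $s$, with equality for large $s$. Let
$cT^d/d!$ be the leading term of $p_V$; we use lexicographic induction on
$(d,c)$. For $W$ as in Lemma~\ref{Peel-Lemma} we have
$p_W(T-1)=p_V(T)-\binom{T+d}{d}$. So either $W$ is empty, or its pair is
smaller than $(d,c)$ and the inductive hypothesis applies to it. In both cases
the claim follows from the lemma.

Now choose $V\subseteq\Nn^m$ with $h_V=h_I$. If $V=\emptyset$ or $V=\Nn^m$, take
$\alpha=0$ or $\alpha=\omega^m$, respectively. Otherwise $d_1<m$ by
Lemma~\ref{Box-Lemma}, and $\alpha=\omega^{d_1}+\cdots+\omega^{d_r}$ works, by
\eqref{Lex-Count}. Uniqueness holds because $\alpha\mapsto p_\alpha$ is
strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~C, case \textup{(1)}]
Put $\psi(p_\alpha):=\varphi(L_\alpha)$. This is a strictly increasing map on
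$\cS_m$. If $p_I=p_\alpha$, then $h_{L_\alpha}\leq h_I$, and so
$\psi(p_I)=\varphi(L_\alpha)\leq\varphi(I)$.
\end{proof}

\noindent
Let $\hgt$ be the {\em height function}\/ of $\cI_m$, that is, the pointwise
least strictly increasing map from $\cI_m$ to the ordinals. Sending $I$ to the
$\alpha$ with $p_I=p_\alpha$ is one strictly increasing map, and the chain
$(L_\alpha)$ shows that $\hgt(L_\alpha)\geq\alpha$. The same holds in $\cM_m$.
Hence:

\begin{cor}\label{Height-Cor}
In both $\cI_m$ and $\cM_m$, the largest height of an ideal with Hilbert-Samuel
polynomial $p_\alpha$ is $\alpha$. \qed
\end{cor}

\begin{historicalremark}
We claim no novelty for Proposition~\ref{Section-Prop}. For large $s$,
\eqref{Lex-Count} is Gotzmann's form of a Hilbert polynomial \cite{Gotzmann},
and the isomorphism $\cS_m\cong\omega^m+1$ is \cite[Corollary~3.15]{AP}, where
it is derived from Macaulay's theorem. A description of $\cS_m$ without that
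theorem is in \cite[Proposition~2.4.10]{KLMP}. Lemma~\ref{Peel-Lemma} is a
variation on the cone decompositions of Dub\'e \cite{Dube} and the Stanley
filtrations of Maclagan and Smith \cite{MS}.
\end{historicalremark}

\subsection*{Counterexamples.}
If all ideals strictly containing $I$ have polynomials well below $p_I$, then
the value of $p$ at $I$ can be lowered:

\begin{lemma}\label{Gap-Lemma}
Suppose that $I\in\cI_m$ and $q\in\cS_m$ satisfy $q<p_I$, and that $p_J<q$ for
every homogeneous ideal $J\supsetneq I$. Then \textup{(U)} fails.
\end{lemma}
\begin{proof}
Define $\varphi\colon\cI_m\to\cS_m$ by $\varphi(I)=q$ and $\varphi(J)=p_J$ for
$J\neq I$. By hypothesis $\varphi$ is strictly increasing. The ideal $I$ is not
one of the $L_\alpha$, since otherwise $q=p_J$ for some
$J=L_{\alpha'}\supsetneq I$. So $\varphi(L_\alpha)=p_\alpha$ for all $\alpha$,
and $\varphi$ is onto. As $\cS_m$ is well-ordered, every strictly increasing
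$\psi\colon\cS_m\to\cS_m$ satisfies $\psi(p_I)\geq p_I>\varphi(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $m=1$ the $L_\alpha$ are all the homogeneous ideals. So $p$ is an
isomorphism, and $\psi=\varphi\circ p^{-1}$ works.

Let $m\geq3$. Take
$$I=(X_1X_2,\,X_1X_3,\,X_2X_3,\,X_4,\dots,X_m),\qquad q=p_{\omega3}=3T.$$
Then $p_I=3T+1$. A proper homogeneous ideal $J\supsetneq I$ contains a form
$c_1X_1^n+c_2X_2^n+c_3X_3^n$ with $n\geq1$ and some $c_i\neq0$. Multiplying by
$X_i$ gives $X_i^{n+1}\in J$. Hence $\dim_K(R/J)_s\leq2$ for $s>n$, and
$p_J<3T$. Also $p_R=0<3T$, so Lemma~\ref{Gap-Lemma} applies.

Let $m=2$, and suppose that $K$ is not algebraically closed. Take $I=(f)$ with
$f$ an irreducible form of degree $n\geq2$, and $q=p_\omega=T+1$. The leading
term of $p_I$ is $nT$. Every homogeneous $J\supsetneq I$ has finite codimension
in $R$, so $p_J$ is constant. Again Lemma~\ref{Gap-Lemma} applies.

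Finally, let $m=2$ and $K$ be algebraically closed, hence infinite. Choose
distinct non-zero $c_0,c_1,\dots\in K$ and put $I_n=(X_1-c_nX_2)$, so that
$p_{I_n}=T+1$. The elements of $\cS_2$ below $T+1$ are the constants
$0,1,2,\dots$. Form $S$ by inserting new elements $s_0>s_1>\cdots$ between the
constants and $T+1$. Put $\varphi(I_n)=s_n$, and $\varphi(J)=p_J$ for all other
$J$. The $I_n$ are pairwise incomparable, and none is an $L_\alpha$, so
$\varphi$ is strictly increasing and onto. If $\psi\circ p\leq\varphi$, then
$\psi(T+1)\leq s_n$ for all $n$. Thus $\psi(T+1)$ is a constant, and has
finitely many predecessors in $S$. Since $T+1$ has infinitely many in $\cS_2$,
the map $\psi$ is not strictly increasing.
\end{proof}

\begin{remark}
The ideal used for $m\geq3$ is monomial. The map $\varphi$ of
Lemma~\ref{Gap-Lemma} shows that its height is at most $\omega3$, in $\cI_m$
and in $\cM_m$, although its polynomial is $p_{\omega3+1}$. So the
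Hilbert-Samuel polynomial does not determine heights in $\cM_m$ either. The
proof of \cite[Theorem~3.19]{AP} breaks down where it infers that a strictly
increasing map onto an ordinal is the height function. This is the implication
(2)~$\Rightarrow$~(1) of \cite[Lemma~2.1]{AP}, which fails for a bijection from
a two-element antichain onto $\{0,1\}$. For heights in the lattice of all
ideals there is a formula in terms of local multiplicities at associated
primes; see Schoutens \cite{Schoutens}.
\end{remark}

\subsection*{Maps which depend only on the Hilbert function.}
For the remaining case of Theorem~C we use the following form of Macaulay's
theorem (\cite{Macaulay}; see \cite[Section~4.2]{BH}).

\begin{theorem}\label{Macaulay}
For every $I\in\cI_m$ there is an initial segment $V$ of $\Nn^m$ with $h_V=h_I$
such that $\mu\in V$ whenever $\mu\leq_\lex\nu\in V$ and
$\abs{\mu}=\abs{\nu}$. \qed
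\end{theorem}

\begin{lemma}\label{Lex-Lemma}
Let $V$ be as in Theorem~\ref{Macaulay}, and let $q\in\cS_m$ with $q<p_V$. Then
$q=p_{V'}$ for some initial segment $V'\subsetneq V$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the set of $\nu$ such that $\nu+ke_m\in V$ for all $k\in\Nn$.
Suppose that $\mu<_\lex\nu\in\Lambda$. If $\mu$ and $\nu$ differ only in the
last coordinate, then $\mu\leq\nu$, so $\mu\in\Lambda$. Otherwise, for each
large $k$ there is $l\in\Nn$ such that $\mu+ke_m$ and $\nu+le_m$ have the same
degree, and $\mu+ke_m<_\lex\nu+le_m$. So again $\mu\in\Lambda$. Therefore
$\Lambda=\Lambda_\alpha$ for some $\alpha$.

If $\nu$ lies in a box $[a]\subseteq V$ with $a_i=\infty$, then
$\nu+ke_m\leq_\lex\nu+ke_i\in V$ for all $k$, so $\nu\in\Lambda$. By
Lemma~\ref{Box-Lemma}, $V\setminus\Lambda$ is thus finite, and
$p_V=p_\alpha+n$ with $n=\abs{V\setminus\Lambda}$. If $q\leq p_\alpha$, then
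$q=p_{\alpha'}$ for some $\alpha'\leq\alpha$, and we take
$V'=\Lambda_{\alpha'}$. Otherwise $q=p_\alpha+j$ for an integer $j$ with
$0<j<n$, and we obtain $V'$ by adding to $\Lambda$ the first $j$ points of
$V\setminus\Lambda$, listed by increasing degree. In both cases $V'\neq V$,
since $q\neq p_V$.
\end{proof}

\begin{proof}[Proof of Theorem~C, case \textup{(2)}]
By hypothesis $\varphi(\cI_m)=\varphi(\cM_m)$. This set is well-ordered,
because an infinite strictly decreasing sequence in it would come from a bad
sequence in $\cM_m$, contradicting Theorem~A. So we may define
$$\psi(q):=\min\{\varphi(I):p_I=q\}\qquad(q\in\cS_m),$$
and clearly $\psi\circ p\leq\varphi$. Let $q<q'$ in $\cS_m$, and choose $I$ with
$p_I=q'$ and $\varphi(I)=\psi(q')$. Since $\varphi(I)$ depends only on $h_I$, we
may take $I$ to be the monomial ideal of a set $V$ as in
Theorem~\ref{Macaulay}. Lemma~\ref{Lex-Lemma} then gives a monomial ideal
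$J\supsetneq I$ with $p_J=q$. Hence
$\psi(q)\leq\varphi(J)<\varphi(I)=\psi(q')$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abriola}
S.~Abriola, S.~Halfon, A.~Lopez, S.~Schmitz, Ph.~Schnoebelen, and I.~Vialard,
\emph{Measuring well-quasi-ordered finitary powersets}, arXiv:2312.14587.

\bibitem{AW}
H.~Altman and A.~Weiermann, \emph{Maximum linearizations of lower sets in
$\mathbb N^m$ with application to monomial ideals}, arXiv:1909.06719, version
of May 2025.

\bibitem{AP}
M.~Aschenbrenner and W.~Y. Pong, \emph{Orderings of monomial ideals}, Fund.
Math. \textbf{181} (2004), 27--74; arXiv:math/0305384.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay Rings}, Cambridge Studies in
Advanced Mathematics, vol.~39, Cambridge University Press, Cambridge, 1993.

\bibitem{Carruth}
P.~W. Carruth, \emph{Arithmetic of ordinals with applications to the theory of
ordered Abelian groups}, Bull. Amer. Math. Soc. \textbf{48} (1942), 262--271.

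\bibitem{dJP}
D.~de~Jongh and R.~Parikh, \emph{Well-partial orderings and hierarchies},
Indag. Math. \textbf{39} (1977), 195--207.

\bibitem{Dube}
T.~Dub\'e, \emph{The structure of polynomial ideals and Gr\"obner bases}, SIAM
J. Comput. \textbf{19} (1990), 750--775.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry},
Graduate Texts in Mathematics, vol.~150, Springer-Verlag, New York, 1995.

\bibitem{Gotzmann}
G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom
eines graduierten Ringes}, Math. Z. \textbf{158} (1978), 61--70.

\bibitem{KLMP}
M.~V. Kondratieva, A.~B. Levin, A.~V. Mikhalev, and E.~V. Pankratiev,
\emph{Differential and Difference Dimension Polynomials}, Mathematics and its
Applications, vol.~461, Kluwer, Dordrecht, 1999.

\bibitem{Macaulay}
F.~S. Macaulay, \emph{Some properties of enumeration in the theory of modular
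systems}, Proc. London Math. Soc. \textbf{26} (1927), 531--555.

\bibitem{Maclagan}
D.~Maclagan, \emph{Antichains of monomial ideals are finite}, Proc. Amer. Math.
Soc. \textbf{129} (2001), 1609--1615.

\bibitem{MS}
D.~Maclagan and G.~G. Smith, \emph{Uniform bounds on multigraded regularity},
J. Algebraic Geom. \textbf{14} (2005), 137--164.

\bibitem{Schoutens}
H.~Schoutens, \emph{The theory of ordinal length}, arXiv:1309.6694.

\end{thebibliography}

\end{document}
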